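\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,float,tikz}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of the $\frac97$ Bound for Graphic TSP\\ in Cubic Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karp and Ravi that a connected cubic
bipartite graph on $n$ vertices has a tour of length at most $\frac97n$, computable
in polynomial time. After a standard contraction of squares, we improve two
$2$-factors against each other by a single move, which exchanges the two colors on
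a $6$-cycle of an edge coloring. When the search stops, every $6$-cycle of either
factor can be charged to a longer cycle of the other. The running time is $O(n^2)$.
A brief addition to the argument also recovers van Zuylen's bound of $\frac54n$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Related Work}

The traveling salesman problem (TSP) asks for a shortest closed route through a
given set of points. In Graphic TSP the points are the $n$ vertices of a connected
unweighted graph $G$, and distances are measured along its edges. Equivalently, one
seeks a \emph{tour} with few edges, that is, a connected spanning Eulerian multigraph
made of copies of edges of $G$. Every tour has at least $n$ edges, so a tour with at
most $\alpha n$ edges is an $\alpha$-approximation.

The ratio $\frac32$ of Christofides \cite{Chr} holds for all metrics. For Graphic TSP,
Seb\H{o} and Vygen \cite{SV} obtained $\frac75$, and a recent preprint of Gupta, Sohrabi
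and Tun\c{c}el \cite{GST} gives $\frac{89}{64}$. Much more is known for cubic graphs.
There the ratio $\frac43$ \cite{BSSS,MS} was first beaten, in the $2$-connected case,
by Correa, Larr\'e and Soto \cite{CLS}. It was later lowered to $\frac97$ by
Dvo\v{r}\'ak, Kr\'al' and Mohar \cite{DKM} and to $\frac54$ by Wigal, Yoo and Yu
\cite{WYY}, in both cases through long structural analyses.

For cubic bipartite graphs, Karp and Ravi \cite{KR} found tours of length $\frac97n$.
They contract nine kinds of subgraphs and examine the ways in which each can be
expanded. Van Zuylen \cite{vZ} reached $\frac54n$ by a much shorter local improvement
argument, which is the simplest earlier proof we know and the closest to ours.
Lukot'ka and Maz\'ak \cite{LM} showed that the constant cannot be less than $\frac65$.
This paper gives a still simpler proof of the results of Karp and Ravi. As in the
earlier work, input graphs are simple.

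\begin{theorem}[Karp and Ravi]\label{main}
Every connected cubic bipartite graph on $n$ vertices has a tour with at most
$\frac97n$ edges, and such a tour can be computed in polynomial time.
\end{theorem}

\begin{corollary}[Karp and Ravi]\label{kreg}
For $k\ge4$, a tour with at most $(\frac97+\frac1{21(k-2)})n-2$ edges can be computed
in polynomial time in every connected $k$-regular bipartite graph on $n$ vertices.
\end{corollary}

\subsection{Overview}

A \emph{$2$-factor} is a collection of disjoint cycles covering all vertices. As
usual, it is enough to find one with few cycles.

\begin{prop}\label{tree}
A $2$-factor with $c$ cycles in a connected graph on $n$ vertices yields, in linear
time, a tour with $n+2(c-1)$ edges.
\end{prop}
\begin{proof}
Choose $c-1$ edges that connect the cycles, and add two copies of each.
\end{proof}

Our starting point is van Zuylen's framework. She contracts squares, using a gadget
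from \cite{KR}, and then works with two $2$-factors that share a perfect matching.
The first is fixed, and the second is improved by exchanging edges along cycles of the
first. (Similar exchanges along the faces of a planar graph occur in \cite{CLS}.)
She notes that, at a local optimum, a $6$-cycle of the first factor shares two edges
with one long cycle of the second \cite[Section 2.1]{vZ}. Her count needs this
property for cycles of \emph{every} length, and most of her proof goes into securing
it. This takes a structural analysis of chordless cycles, a second operation for cycles
with chords, and invariants that control the damage this operation does to the shared
matching \cite[Lemmas 3--5]{vZ}.

The new point here is that a move that improves either factor leaves the other
unchanged. We can therefore make \emph{both} factors locally optimal at once and count
their cycles together. Then only $6$-cycles need to be paid for. The analysis of
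longer cycles, the second operation and the invariants all disappear.

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. The only outside
result used is K\H{o}nig's theorem \cite{Kon}: the edges of a $k$-regular bipartite
graph split into $k$ perfect matchings. Augmenting paths find them in polynomial time,
and in $O(n^2)$ time for $k=3$. Section 4 derives Corollary \ref{kreg} and shows that
the method also gives $\frac54n$.

\section{A Two-Sided Local Search in Cubic Bipartite Graphs}

\subsection{The Gadget}

A \emph{square} is a $4$-cycle. In a cubic bipartite graph, each vertex of a square
has exactly one neighbor outside the square.

\begin{definition}
A square is \emph{free} if its four outside neighbors are distinct. A connected
cubic bipartite graph is \emph{reduced} if it has no free square.
\end{definition}

To \emph{contract} a free square $uvu'v'$, identify $u$ with $u'$ and $v$ with $v'$,
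and replace its four edges by a single edge $e$ (Figure \ref{fig}). The next lemma is
from \cite{KR} and \cite[Lemma 1]{vZ}; we include the proof.

\begin{figure}[H]
\centering
\begin{tikzpicture}[thick,scale=.55,
  dot/.style={circle,fill,inner sep=0pt,minimum size=4pt}]
\node[dot,label=above:$u$] (a) at (-1,1) {};
\node[dot,label=above:$v$] (b) at (1,1) {};
\node[dot,label=below:$u'$] (c) at (1,-1) {};
\node[dot,label=below:$v'$] (d) at (-1,-1) {};
\draw (a)--(b)--(c)--(d)--(a);
\draw (a)--(-2,1.4) node[left]{1};
\draw (b)--(2,1.4) node[right]{2};
\draw (c)--(2,-1.4) node[right]{3};
\draw (d)--(-2,-1.4) node[left]{4};
\draw[->] (3.7,0)--(5.7,0);
\node[dot] (p) at (8,0) {};
\node[dot] (q) at (10,0) {};
\draw (p)--node[above]{$e$}(q);
\draw (p)--(7,1) node[left]{1};
\draw (p)--(7,-1) node[left]{3};
\draw (q)--(11,1) node[right]{2};
\draw (q)--(11,-1) node[right]{4};
\end{tikzpicture}
\caption{Contracting a free square.}\label{fig}
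\end{figure}

\begin{lemma}\label{contract}
Contracting a free square $Q$ of a connected cubic bipartite graph $G$ gives a simple
connected cubic bipartite graph $G'$. Any $2$-factor $F'$ of $G'$ can be turned, in
linear time, into a $2$-factor of $G$ with no more cycles.
\end{lemma}
\begin{proof}
The first claim holds because identified vertices lie on the same side and have
different outside neighbors. For the second, regard the edges of $F'$ other than $e$
as edges of $G$. We complete them to a $2$-factor in which all four vertices of $Q$
lie on one cycle. This suffices, since the cycles that avoid $Q$ do not change.

If $e\in F'$, then $F'$ uses two edges leaving $Q$, which by symmetry are at $u$ and
$v$. Add the path $uv'u'v$. If $e\notin F'$, then $F'$ uses all four edges leaving
$Q$. Add $uv$ and $u'v'$. Should these lie on different cycles, use $uv'$ and $u'v$
instead, which joins the two cycles.
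\end{proof}

The squares that cannot be contracted need no gadget.

\begin{lemma}\label{five}
In a reduced graph, every square lies in a copy of $K_{2,3}$, and every $2$-factor
has a cycle through all five vertices of this copy. In particular, all cycles of all
$2$-factors have length at least $6$.
\end{lemma}
\begin{proof}
Two vertices $u,u'$ of the square have the same outside neighbor. They are opposite on
the square, so they have the same three neighbors, which gives the $K_{2,3}$. A
$2$-factor omits only one edge at each vertex. Hence it joins $u$ and $u'$ to a common
neighbor, and it joins each of the three neighbors to $u$ or to $u'$.
\end{proof}

\subsection{The Algorithm}

Split the edges of a reduced graph into three perfect matchings, colored red, blue and
green. The red and blue edges form a $2$-factor $F_b$, and the red and green edges form
a $2$-factor $F_g$. Each red edge lies on one cycle of each factor. A \emph{hexagon} is
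a $6$-cycle of $F_b$ or of $F_g$.

To \emph{switch} a cycle of either factor is to exchange the two colors on it (a Kempe
change). The color classes remain perfect matchings, and the factor containing the
cycle keeps the same edges.

\begin{lemma}\label{switch}
If the three red edges of a hexagon lie on three different cycles of the other factor,
then switching the hexagon lowers the total number of cycles in $F_b$ and $F_g$ by two.
\end{lemma}
\begin{proof}
Each of the three cycles loses one edge and becomes a path. The other three edges of
the hexagon, now red, link these paths into one cycle. No other cycle changes.
\end{proof}

\begin{algorithm}[H]
\caption{TWOSIDED($G$), for a connected cubic bipartite graph $G$}\label{alg}
\begin{enumerate}
\item Contract free squares, one at a time, until the graph is reduced.
\item Split the edges into red, blue and green perfect matchings.
\item While some hexagon of either factor has its red edges on three different cycles
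of the other factor, switch it.
\item Take whichever of $F_b$ and $F_g$ has fewer cycles, and undo the contractions in
reverse order using Lemma \ref{contract}.
\item Return the tour given by Proposition \ref{tree}.
\end{enumerate}
\end{algorithm}

\section{Accounting for $6$-Cycles}\label{accounting}

Step 3 ends by Lemma \ref{switch}. Consider $F_b$ and $F_g$ at that moment, and let $m$
be the number of vertices of the reduced graph. The stopping rule makes the following
definition possible.

\begin{definition}
The \emph{host} of a hexagon $H$ is the cycle of the other factor that contains at
least two of the three red edges of $H$. We call $H$ a \emph{guest} of that cycle.
\end{definition}

\subsection{Analyzing the Hosts}

\begin{lemma}\label{short}
If the host $D$ of a hexagon $H$ has length at most $8$, then $V(H)\subseteq V(D)$.
\end{lemma}
\begin{proof}
Any two red edges of $H$ are joined by a non-red edge of $H$. So some non-red edge $xy$
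of $H$ has both ends on $D$, and because of its color it is a chord of $D$. Its ends
divide $D$ into two paths of odd length at least $3$. As $D$ has at most $8$ edges, one
path has length exactly $3$, so $x$ lies on a square. Applying Lemma \ref{five} to both
factors gives five vertices, including $x$, that lie on both $H$ and $D$. These
vertices meet all three red edges of $H$, so $D$ contains all three.
\end{proof}

\begin{lemma}\label{average}
Suppose $m>6$. Then no hexagon is a host, and every cycle of length $\ell\ge8$ in
either factor, taken together with its guests, has average length at least $7$.
\end{lemma}
\begin{proof}
If a hexagon hosted another, the two would have the same six vertices by
Lemma \ref{short}. No edge of any color would leave these vertices, so $m=6$.

Now let a cycle of length $\ell\ge8$ have $t$ guests. We need $\ell+6t\ge7(t+1)$, that
is, $t\le\ell-7$. The guests belong to one factor, so they are disjoint. If $\ell=8$,
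each uses six vertices of the host by Lemma \ref{short}, so $t\le1$. If $\ell\ge10$,
each uses at least four, so $t\le\ell/4\le\ell-7$.
\end{proof}

\subsection{Main Theorems}

\begin{theorem}\label{factor}
In a connected cubic bipartite graph with $n>6$ vertices, Steps 1--4 of
Algorithm \ref{alg} find a $2$-factor with at most $\frac n7$ cycles in $O(n^2)$ time.
\end{theorem}
\begin{proof}
If $m=6$, each factor is a single cycle, and $1\le n/7$. Otherwise, by
Lemma \ref{average}, the cycles of $F_b$ and $F_g$ are partitioned into groups of average
length at least $7$. Their total length is $2m$, so there are at most $2m/7$ of them,
and one factor has at most $m/7\le n/7$. Undoing the contractions adds no cycles.

There are at most $n/2$ contractions. The two factors start with at most $m/3$ cycles
in all, so there are at most $m/6$ switches. Since degrees are bounded, each
contraction, switch and expansion can be found and performed in $O(n)$ time. Step 2
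takes $O(n^2)$ time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=6$, the graph is $K_{3,3}$ and the algorithm returns a Hamiltonian cycle.
Otherwise Theorem \ref{factor} and Proposition \ref{tree} give, in $O(n^2)$ time, a tour
with at most $n+2(\frac n7-1)=\frac97n-2$ edges.
\end{proof}

\section{Extensions}

\subsection{$k$-regular bipartite graphs}

The following deduction is that of Karp and Ravi \cite{KR}.

\begin{proof}[Proof of Corollary \ref{kreg}]
Split the edges into perfect matchings $M_1,\dots,M_k$, and let
$G_i=M_1\cup M_2\cup M_i$ for $3\le i\le k$. A six-vertex component of $G_i$ consists
of a $6$-cycle of $M_1\cup M_2$ and all three of its possible chords. Each such
$6$-cycle therefore gives a component for at most one $i$, and some $G_i$ has
$s\le\frac n{6(k-2)}$ six-vertex components. Cover each of these by one cycle, and apply
Theorem \ref{factor} to the other components. The number of cycles is at most
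$s+\frac{n-6s}7\le\frac n7+\frac n{42(k-2)}$. Now apply Proposition \ref{tree} in the
original graph.
\end{proof}

\subsection{The bound $\frac54$}

The two-sided search does not owe its simplicity to the weaker constant. To reach van
Zuylen's bound, we need only examine three kinds of host.

\begin{theorem}[van Zuylen \cite{vZ}]
In a connected cubic bipartite graph with $n>6$ vertices, a $2$-factor with at most
$\frac n8$ cycles, and hence a tour with at most $\frac54n-2$ edges, can be computed in
polynomial time.
\end{theorem}
\begin{proof}
In Step 3, switch cycles of any length in either factor, as long as a switch lowers the
total number of cycles. This takes polynomial time, and by Lemma \ref{switch} the
results of Section \ref{accounting} still apply at the end. Since $n\ge8$, we may again
assume $m>6$.

Let $D$ be a cycle of length $\ell\ge8$ with $t$ guests; by symmetry, say $D$ is in
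$F_g$. We know that $t\le\ell/4$, and that $t\le1$ if $\ell=8$. So $D$ and its guests
have average length at least $8$ unless $(\ell,t)$ is $(12,3)$, $(10,2)$ or $(8,1)$.
We exclude the first two cases and repair the third. Note that switching $D$ replaces
the cycles of $F_b$ that meet $D$ by new cycles on the same vertices, each of length at
least $6$.

\emph{Case $(12,3)$.} The guests cover $D$ and have $18$ vertices, so switching $D$
gives at most three new cycles. View the red and blue matchings as bijections $r,b$
from one side of the graph to the other. The cycles of $F_b$ correspond to those of the
permutation $b^{-1}r$. The switch composes $r$ with a cyclic permutation of six
vertices, which is odd, so it changes the parity of the number of cycles. Three cycles
thus become at most two, contrary to the stopping rule.

\emph{Case $(10,2)$.} Suppose first that each guest has exactly two red edges on $D$.
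The fifth red edge $e$ of $D$ lies on a third cycle $X$ of $F_b$. After switching $D$,
one new cycle contains the path $X-e$ and a vertex of a guest. Fewer than $12$ vertices
remain for the others, so again three cycles become at most two.

Otherwise the guests have two and three of the five red edges of $D$. Then one guest
$H$ has exactly one pair of red edges that are consecutive among these five: the first
guest if its two are consecutive, and the second if not. A chord of $H$ is green and
joins two red edges of $H$, at least one of which is on $D$, so it is an edge of $D$.
Hence $H$ has exactly one chord. The graph induced by $V(H)$ then contains a square but
no $K_{2,3}$, contradicting Lemma \ref{five}.

\emph{Case $(8,1)$.} By Lemma \ref{short}, the vertices of $D$ are those of its guest
$H$ and the ends of one more red edge $e$. In $F_b$, replace $H$ and $e$ by the path
$D-e$. The result is a $2$-factor with one cycle fewer, and only edges within $V(D)$
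have changed. Hosts in the same factor are disjoint, so we can make this change for all
such $D$ in $F_g$. Independently, we change $F_g$ in the same way, using the hosts in
the original $F_b$.

Each group of type $(8,1)$ had total length $14$ and now accounts for only one cycle.
All other groups have average length at least $8$. The two new factors therefore have at
most $2m/8$ cycles together, and Steps 4 and 5 finish the proof.
\end{proof}

\end{document}
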